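\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\D{\mathrm{D}}
\newcommand\HH{\mathrm{H}}
\newcommand\ZZ{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability of arc-transitive circulants]{Stability of arc-transitive circulants:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A graph $\Gamma$ is stable if $\mathrm{Aut}(\Gamma\times K_2)=\mathrm{Aut}(\Gamma)\times\mathbb{Z}_2$. Answering a question of Wilson, Qin, Xia and Zhou proved that a connected arc-transitive circulant is stable if and only if it is non-bipartite and no two of its vertices have the same neighborhood. Their proof rests on the classification of arc-transitive circulants and on the theory of graph products. We give a short self-contained proof which uses neither, and which consists mainly in counting common neighbors modulo $2$. It applies to Cayley graphs of all finite abelian groups with at most one involution.
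\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the theorem of Qin, Xia and Zhou~\cite{QXZ2019} on the stability of arc-transitive circulants. The proof also extends the theorem to a larger class of abelian groups.

Throughout, groups are finite, and graphs are finite, simple and undirected. We write $V(\Gamma)$ and $\Aut(\Gamma)$ for the vertex set and the automorphism group of a graph $\Gamma$, and $N(v)$ for the neighborhood of a vertex $v$. The graph is \emph{vertex-determining} if $N(u)=N(v)$ implies $u=v$, and \emph{arc-transitive} if $\Aut(\Gamma)$ is transitive on the ordered pairs of adjacent vertices.

The \emph{canonical double cover} $\D(\Gamma)=\Gamma\times K_2$ has vertex set $V(\Gamma)\times\ZZ_2$, with $(u,0)$ joined to $(v,1)$ whenever $u$ and $v$ are adjacent in $\Gamma$. The automorphisms of $\Gamma$ and the exchange of the two layers generate a subgroup $\Aut(\Gamma)\times\ZZ_2$ of $\Aut(\D(\Gamma))$. One calls $\Gamma$ \emph{stable} if this subgroup is the whole group, and \emph{unstable} if not; the notion goes back to Maru\v{s}i\v{c}, Scapellato and Zagaglia Salvi~\cite{MSZ1989}. A connected non-bipartite vertex-determining graph that is unstable is said to be \emph{nontrivially unstable}.

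Let $G$ be an abelian group, written additively, and let $S=-S$ be a nonempty subset of $G\setminus\{0\}$. The \emph{Cayley graph} $\Cay(G,S)$ is the graph on $G$ in which $N(v)=v+S$ for each $v$. It is a \emph{circulant} when $G$ is cyclic. Wilson constructed many nontrivially unstable circulants, and raised the following question.

\begin{question}\label{ques}
\emph{(\cite{Wilson2008})} Can a nontrivially unstable circulant be arc-transitive?
\end{question}

The answer is negative, by the main theorem of~\cite{QXZ2019}.

\begin{theorem}\label{thm1}
\emph{(\cite[Theorem~1.6]{QXZ2019})} No arc-transitive circulant is nontrivially unstable. More precisely, a connected arc-transitive circulant is stable exactly when it is both non-bipartite and vertex-determining.
\end{theorem}

The proof in~\cite{QXZ2019} draws on three substantial tools:
\begin{itemize}
\item the classification of arc-transitive circulants by Kov\'acs~\cite{Kovacs2004} and Li~\cite{Li2005};
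\item the Cayley isomorphism property of these graphs (see~\cite{LXZ2021});
\item the theory of Cartesian skeletons and of automorphisms of Cartesian products~\cite{HIK2011}.
\end{itemize}
Fernandez and Hujdurovi\'c~\cite{FH2022} later showed that arc-transitivity is not needed when the order is odd. Morris~\cite{Morris2021} found a short elementary proof of this, valid for all abelian groups of odd order. His theorem shortens the argument of~\cite{QXZ2019}, but the reduction from even order to odd order still goes through the classification and the skeleton. Recently Rao, Wang and Xia~\cite{RWX2026} extended Theorem~\ref{thm1} to digraphs, developing a Cartesian skeleton for digraphs along the way. We know of no earlier proof for even order that avoids the classification.

Our proof uses none of the three tools and quotes no other result. Let $\HH(\Gamma)$ be the group of all permutations $\alpha$ of $V(\Gamma)$ such that
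\[
|N(u^\alpha)\cap N(v^\alpha)|=|N(u)\cap N(v)|\quad\text{for all }u,v\in V(\Gamma).
\]
This group contains $\Aut(\Gamma)$. We obtain Theorem~\ref{thm1} from the following statement.

\begin{theorem}\label{thm2}
Let $G$ be an abelian group with at most one involution, and let $\Gamma=\Cay(G,S)$ be connected, non-bipartite and vertex-determining. If $|G|$ is even, assume also that $\Gamma$ is arc-transitive. Then $\HH(\Gamma)=\Aut(\Gamma)$, and $\Gamma$ is stable.
\end{theorem}

For odd $|G|$, this is Morris's theorem, and we prove it essentially as he does. The congruence behind that case (Lemma~\ref{lem2}(c)) is the one used in Schur's multiplier theorems~\cite{Schur1933}; see~\cite[\S23]{Wielandt1964}. For even $|G|$, with involution $z$, we begin with the subgroup generated by the elements $2s$ such that $s\in S$ and $s+z\notin S$. This device comes from Wielandt's work on abelian groups with a cyclic Sylow subgroup~\cite[\S25]{Wielandt1964}, and these elements were used in the study of unstable circulants by Hujdurovi\'c, Mitrovi\'c and Morris~\cite[Section~4]{HMM2021}. The new step is to show directly that arc-transitivity forces this subgroup to have odd order and to split off as a direct summand, so that $S$ can be recovered from the numbers of common neighbors.

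Section~\ref{sec2} contains two simple lemmas. Theorems~\ref{thm2} and~\ref{thm1} are proved in Section~\ref{sec3}.

\section{Preliminaries}\label{sec2}

\subsection{Common neighbors}

The first lemma is a form of the standard description of stability by pairs of permutations (compare~\cite[Proposition~4.2]{MSZ1989}).

\begin{lemma}\label{lem1}
Let $\Gamma$ be a connected non-bipartite vertex-determining graph. If $\HH(\Gamma)=\Aut(\Gamma)$, then $\Gamma$ is stable.
\end{lemma}

\begin{proof}
Any two vertices of $\Gamma$ are joined by walks of both parities, so the bipartite graph $\D(\Gamma)$ is connected. Each of its automorphisms therefore preserves or exchanges the two layers, and it suffices to consider one that preserves them. Write it as $(v,0)\mapsto(v^\alpha,0)$ and $(v,1)\mapsto(v^\beta,1)$. Then
\[
N(v^\alpha)=N(v)^\beta\quad\text{and}\quad N(v^\beta)=N(v)^\alpha\quad\text{for all }v\in V(\Gamma).
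\]
The first equality shows that $\alpha\in\HH(\Gamma)=\Aut(\Gamma)$. The second then gives $N(v^\beta)=N(v^\alpha)$ for all $v$. Hence $\beta=\alpha$, as required.
\end{proof}

\subsection{Invariant sets}

Let $\Gamma=\Cay(G,S)$ with $G$ abelian. Note that $\Gamma$ is connected if and only if $S$ generates $G$, and is vertex-determining if and only if $h+S=S$ implies $h=0$. For $X,Y\subseteq G$, put $X+Y=\{x+y\mid x\in X,\,y\in Y\}$ and $2X=\{2x\mid x\in X\}$.

Call a subset $X$ of $G$ \emph{invariant} if
\[
(v+X)^\alpha=v^\alpha+X\quad\text{for all }v\in G\text{ and }\alpha\in\HH(\Gamma),
\]
that is, if $\HH(\Gamma)$ preserves the relation $u-v\in X$. Thus $\HH(\Gamma)=\Aut(\Gamma)$ if and only if $S$ is invariant.

\begin{lemma}\label{lem2}
The following subsets of $G$ are invariant:
\begin{enumerate}[{\rm(a)}]
\item $X\cup Y$, $X\setminus Y$, $X+Y$ and $\langle X\rangle$, whenever $X$ and $Y$ are invariant;
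\item $\{x\in G\mid|S\cap(x+S)|=m\}$, for each integer $m$;
\item $S_q:=\{x\in G\mid x=qs\text{ for an odd number of }s\in S\}$, for each $q=2^k$ with $k\geqslant1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertion is clear for $X\cup Y$ and $X\setminus Y$. For $\alpha\in\HH(\Gamma)$ we have
\[
(v+X+Y)^\alpha=\bigcup_{u\in v+X}(u^\alpha+Y)=v^\alpha+X+Y,
\]
so $X+Y$ is invariant. As $\langle X\rangle$ is the union of $\{0\}$, $X$, $X+X,\dots$, this proves~(a). Part~(b) holds because $|N(u)\cap N(v)|=|S\cap(u-v+S)|$.

For~(c), let $P_x$ be the permutation matrix of the translation by $x$, so that $\Gamma$ has adjacency matrix $M=\sum_{s\in S}P_s$. The matrices $P_s$ commute, and so squaring $k$ times gives
\[
M^q\equiv\sum_{s\in S}P_{qs}\pmod 2.
\]
Hence the $(v,u)$-entry of $M^q$ is odd if and only if $u-v\in S_q$. The entries of $M^2$ count common neighbors, so the permutation matrix of each $\alpha\in\HH(\Gamma)$ commutes with $M^2$, and therefore with $M^q$. Thus $\alpha$ preserves the relation $u-v\in S_q$.
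\end{proof}

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm1}}\label{sec3}

\begin{proof}[Proof of Theorem~$\ref{thm2}$]
By Lemma~\ref{lem1}, we only have to show that $S$ is invariant. If $|G|$ is odd, take a power $q>1$ of $2$ with $q\equiv1\pmod{|G|}$. Then $S=S_q$, which is invariant by Lemma~\ref{lem2}(c).

Now let $|G|$ be even, and let $z$ be the unique involution of $G$. Let $A$ be the stabilizer of $0$ in $\Aut(\Gamma)$. It is transitive on $S$ and fixes every invariant set setwise. Put
\[
R=\{s\in S\mid s+z\notin S\},\qquad T=z+R,\qquad L=\langle2R\rangle.
\]
The set $R$ is nonempty because $z+S\neq S$. The set $S\setminus R$ is a union of pairs $\{s,s+z\}$, while $R$ contains no such pair. Since the map $x\mapsto2x$ has kernel $\{0,z\}$, it follows that $S_2=2R$. Hence $L$ is invariant by Lemma~\ref{lem2}.

\smallskip
\textit{Claim 1}: $S\cap L=\emptyset$, and $2y\notin L$ for some $y\in S$.
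\smallskip

The subgroup $L$ lies in $2G$, which has index $2$ in $G$. If $L$ met $S$, then it would contain $S$ by the transitivity of $A$, and $\Gamma$ would be disconnected. So $S\cap L=\emptyset$. If $2S\subseteq L$, then $L=2G$ because $S$ generates $G$, and the two cosets of $L$ form a bipartition of $\Gamma$. This contradiction proves Claim~1.

\smallskip
\textit{Claim 2}: $|L|$ is odd.
\smallskip

For $s\in S$, let $L_s$ be the subgroup of those $h\in L$ for which translation by $h$ fixes the set $S\cap(s+L)$. Equivalently,
\[
L_s=\{h\in L\mid N(h)\cap(s+L)=N(0)\cap(s+L)\}.
\]
Each $\gamma\in A$ fixes $L$ and maps $s+L$ onto $s^\gamma+L$, so it maps $L_s$ onto $L_{s^\gamma}$. Hence the subgroups $L_s$ all have the same order.

Suppose that $|L|$ is even, so that $z\in L$, and take $y$ as in Claim~1. Since $2R\subseteq L$ and $2y\notin L$, the coset $y+L$ contains no element of $R$. Therefore $z\in L_y$. Then every $L_s$ has even order, and so contains $z$. This gives $s+z\in S$ for all $s\in S$, contrary to $R\neq\emptyset$. Claim~2 follows.

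\smallskip
\textit{Claim 3}: $T$ is invariant and is contained in $L$.
\smallskip

Let $r\in R$. By Claim~2 we have $2r=2h$ for some $h\in L$, so $h$ equals $r$ or $r+z$. As $r\notin L$ by Claim~1, we get $r+z\in L$. Thus $T\subseteq L$. Take a power $q>1$ of $2$ with $q\equiv1\pmod{|L|}$. The two members of each pair $\{s,s+z\}$ in $S\setminus R$ have the same multiple $qs$, while $qr=q(r+z)=r+z$ for $r\in R$. Hence $S_q=T$, and Lemma~\ref{lem2}(c) proves Claim~3.

\smallskip
\textit{Claim 4}: There is a subgroup $C$ of order at least $3$ such that $G=C\oplus L$ and $S=(C\setminus\{0\})+T$. Moreover, $h+T=T$ implies $h=0$.
\smallskip

Put $W=S\cup T$, a disjoint union with $W\cap L=T$, and let
\[
C=\{c\in G\mid c+W=W\}.
\]
This subgroup contains $z$, because $W=(S\setminus R)\cup R\cup(z+R)$. For $\gamma\in A$ and $c\in C$, Claim~3 gives $(c+T)^\gamma=c^\gamma+T$, and also $(c+S)^\gamma=c^\gamma+S$. Hence $c^\gamma+W=(c+W)^\gamma=W^\gamma=W$. So $A$ fixes $C$ setwise, and therefore fixes $C+T$ setwise. As $C+T$ contains the nonempty subset $R=z+T$ of $S$, it contains all of $S$. It also contains $T$, and it lies in $C+W=W$. Thus
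\[
W=C+T.
\]
In particular, $G=\langle S\rangle=C+L$.

If $h+T=T$, then translation by $h$ fixes $W=C+T$ and hence $S=W\setminus T$, so $h=0$. This applies to every $h\in C\cap L$, since translation by such an element fixes $W\cap L=T$. Therefore $G=C\oplus L$, and $S=W\setminus T=(C\setminus\{0\})+T$. Finally, $C=\{0,z\}$ would give $S=R$ and $2S\subseteq L$, contrary to Claim~1. This proves Claim~4.

\smallskip
Let $d=|C|$. Each $x\in G\setminus L$ can be written as $x=c+h$ with $c\in C\setminus\{0\}$ and $h\in L$. Counting in the two summands of $C\oplus L$, we obtain
\[
|S\cap(x+S)|=|C\setminus\{0,c\}|\cdot|T\cap(h+T)|=(d-2)\,|T\cap(h+T)|.
\]
By Claim~4, this equals $(d-2)|T|$ if and only if $h=0$. Hence
\[
C\setminus\{0\}=\{x\in G\mid|S\cap(x+S)|=(d-2)|T|\}\setminus L.
\]
This set is invariant by Lemma~\ref{lem2}(a) and~(b), and so is $S=(C\setminus\{0\})+T$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm1}$]
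Let $\Gamma$ be a connected arc-transitive circulant. A cyclic group has at most one involution, so Theorem~\ref{thm2} shows that $\Gamma$ is stable if it is non-bipartite and vertex-determining.

Conversely, if $\Gamma$ is bipartite, then $\D(\Gamma)$ consists of two copies of $\Gamma$, and so $|\Aut(\D(\Gamma))|=2|\Aut(\Gamma)|^2>2|\Aut(\Gamma)|$. If $N(u)=N(v)$ with $u\neq v$, then the transposition of $(u,0)$ and $(v,0)$ is an automorphism of $\D(\Gamma)$ outside $\Aut(\Gamma)\times\ZZ_2$. In both cases $\Gamma$ is unstable.
\end{proof}

\begin{remark}
A circulant of odd prime order is automatically connected, non-bipartite and vertex-determining. So the first paragraph of the proof of Theorem~\ref{thm2} also yields~\cite[Theorem~1.4]{QXZ2019}, which states that such a circulant is stable.
\end{remark}

\begin{remark}
In Theorem~\ref{thm2}, neither the restriction on involutions nor arc-transitivity for even order can be dropped. Indeed,~\cite{QXZ2019} exhibits an arc-transitive nontrivially unstable Cayley graph of $\ZZ_4\times\ZZ_4$, as well as a nontrivially unstable circulant of order $24$.
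\end{remark}

\end{document}
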